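\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\opl}{\mathrm{opl}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\PsCat}{\mathrm{PsCat}}
\newcommand{\Alg}[2]{{#1}\mbox{-}\mathrm{PsAlg}_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
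\newcommand{\To}{\Rightarrow}

\title{A Short Proof of Monadicity for Internal Pseudo-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pullback-preserving 2-monad $T$ lifts to internal pseudo-categories. The normal
pseudo-algebras of the lifting are the pseudo-categories of normal pseudo-$T$-algebras
with strict source, target and identity. This theorem of Aberl\'e, Caviglia, Kukla,
Maldonado, Mesiti, Pronk and Ralaivaosaona underlies the monadicity of double orthogonal
factorization systems. We give a short proof of it. Pseudo-categories form a full
sub-2-category of a 2-category of diagrams whose shape has no relations. For such
diagrams the two sides are defined by identical equations, and the theorem follows by
restriction.
\end{abstract}

\noindent\textbf{Keywords:} double categories, pseudo-categories, 2-monads,
factorization systems

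\noindent\textbf{MSC Classification:} 18N10, 18N15, 18A32

\section{Introduction}

Korostenski and Tholen \cite{KT} showed that orthogonal factorization systems with
chosen factorizations are the normal pseudo-algebras for the 2-monad $(-)^\to$ on
$\Cat$. Aberl\'e, Caviglia, Kukla, Maldonado, Mesiti, Pronk and Ralaivaosaona
\cite{DOFS} recently extended this description to double categories. They deduce it from
a general result \cite[Theorem 4.2]{DOFS}, which says that forming pseudo-algebras
commutes with forming internal pseudo-categories.

\begin{theorem}[Theorem \ref{thm:main}]
A pullback-preserving 2-monad $T$ on a 2-category $\K$ lifts to a 2-monad
$\overline T_\opl$ on $\PsCat_\opl(\K)$ and to a 2-monad $\overline T_\ps$ on
$\PsCat_\ps(\K)$, and there are isomorphisms of 2-categories
\begin{align*}
\Alg{\overline T_\opl}{\lax}&\cong\PsCat^\st_\opl(\Alg T\lax),\\
\Alg{\overline T_\ps}{\ps}&\cong\PsCat^\st_\ps(\Alg T\ps).
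\end{align*}
The superscript $\st$ selects the full sub-2-category of pseudo-categories in which
source, target and identity are strict morphisms of algebras.
\end{theorem}

The proof in \cite{DOFS} rests on the observation that the two sides have the same data.
It constructs the lifted 2-monad and then translates objects, morphisms and 2-cells in
each direction. Every step has to be checked against the axioms for pseudo-categories,
internal functors or internal transformations, in the presence of iterated pullbacks of
algebras. Most of these checks are left to the reader.

In this paper we make the comparison before imposing the conditions that make a diagram
a pseudo-category. This saves work in two ways. First, we record each equation between
structure maps as a 2-cell that happens to be an identity. The source, target, unit and
associativity laws then become a single case. Second, the pullback conditions, the
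pentagon and the triangle only select a full sub-2-category of diagrams, so they play no
part in the comparison. What remains of it is four equations, (\ref{e1})--(\ref{e4})
below, each of which is literally an axiom on both sides. There is no inverse to
construct, and preservation of pullbacks by $T$ is used in one sentence.

Both ingredients come from earlier work. For strict algebras, the fact that diagrams of
algebras are algebras in diagrams is stated by Lack and Shulman
\cite[Section 2.2]{LS}, who attribute it to Lack \cite{Lack00} and also use a version
with distinguished strict arrows. Proposition \ref{prop:swap} is that argument for normal
pseudo-algebras and freely generated shapes. Describing weak internal functors as
transformations that are strict on selected arrows is the approach of Arkor, Bourke and
Ko \cite{ABK}, who trace it to Bastiani and Ehresmann. Their symmetry of internalisation
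is a close relative of the theorem above, but it exchanges two limit sketches, whereas
here one of the two structures is an arbitrary 2-monad. Our contribution is the reduction
of the theorem to elementary forms of these two ideas. We prove both directly, so no
theory of sketches or of enhanced 2-categories is needed, and no result of \cite{DOFS} is
used.

\subsection*{Outline of the paper}

Section \ref{sec:alg} recalls algebras and their pullbacks. Section \ref{sec:diag}
describes pseudo-categories as diagrams; no monad appears there. Section \ref{sec:mon}
compares algebras in diagrams with diagrams of algebras, and proves the theorem.
Section \ref{sec:dofs} recovers the application to double orthogonal factorization
systems.

\subsection*{Notation}

Juxtaposition denotes composition of 1-cells and whiskering, and a dot denotes vertical
composition. Both are read from right to left. Every identity is written $1$, and $T$
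applies only to the symbol that follows it. Pullbacks are 2-pullbacks, so the 1-cells and
2-cells into a pullback are the compatible pairs $\pair xy$. As in \cite{DOFS}, all
pseudo-algebras, pseudo-categories and internal functors are normal.

\section{Categories of algebras}\label{sec:alg}

In this section we fix a 2-monad $(T,\eta,\mu)$ on $\K$ and recall the axioms for its
algebras.

\begin{definition}
A \emph{normal pseudo-algebra}, or simply an \emph{algebra}, is an object $A$ with a
1-cell $a\colon TA\to A$ and an invertible 2-cell $\alpha\colon a\,Ta\To a\mu_A$ such
that
\begin{gather}
a\eta_A=1,\tag{A1}\\
\alpha\eta_{TA}=1,\qquad \alpha\,T\eta_A=1,\qquad
\alpha\mu_{TA}\cdot\alpha\,T^2a=\alpha\,T\mu_A\cdot a\,T\alpha.\tag{A2}
\end{gather}
A \emph{lax morphism} $(A,a,\alpha)\to(B,b,\beta)$ is a 1-cell $f\colon A\to B$ with a
2-cell $\bar f\colon b\,Tf\To fa$ such that
\begin{gather}
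\bar f\eta_A=1,\tag{A3}\\
f\alpha\cdot\bar f\,Ta\cdot b\,T\bar f=\bar f\mu_A\cdot\beta\,T^2f.\tag{A4}
\end{gather}
It is \emph{pseudo} if $\bar f$ is invertible and \emph{strict} if $\bar f$ is an
identity. Composition is given by
$(g,\bar g)(f,\bar f)=(gf,\ g\bar f\cdot\bar g\,Tf)$. A \emph{2-cell}
$(f,\bar f)\To(g,\bar g)$ between parallel morphisms is a 2-cell $\rho\colon f\To g$ such
that
\begin{equation}
\rho a\cdot\bar f=\bar g\cdot b\,T\rho.\tag{A5}
\end{equation}
Lax morphisms give the 2-category $\Alg T\lax$, and pseudo morphisms give $\Alg T\ps$.
\end{definition}

\begin{remark}\label{rem:U}
The forgetful 2-functor $U$ from either 2-category to $\K$ is faithful on 2-cells. It
reflects identity 2-cells, since for $\rho=1$ axiom (A5) says $\bar f=\bar g$. It
reflects invertible 2-cells, since (A5) for $\rho$ implies (A5) for $\rho^{-1}$.
\end{remark}

The following standard fact supplies the pullbacks needed to form pseudo-categories of
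algebras; compare \cite{Lack05} and \cite[Lemma 4.1]{DOFS}.

\begin{lemma}\label{lem:pb}
Let $f\colon A\to Z$ and $g\colon B\to Z$ be strict morphisms of algebras with a pullback
$(P,p,q)$ in $\K$. Exactly one algebra structure on $P$ makes $p$ and $q$ strict. With
this structure $P$ is a pullback in $\Alg T\lax$ and in $\Alg T\ps$, which we call the
\emph{lifted} pullback.
\end{lemma}

\begin{proof}
Strictness of $p$ and $q$, including (A4), forces the structure on $P$ to consist of
$\pair{a\,Tp}{b\,Tq}$ and the invertible 2-cell $\pair{\alpha\,T^2p}{\beta\,T^2q}$. These
pairs are compatible because $f$ and $g$ are strict. A cone consists of morphisms
$(h,\bar h)$ and $(k,\bar k)$ with $fh=gk$ and $f\bar h=g\bar k$. Its only possible
factorization is $(\pair hk,\pair{\bar h}{\bar k})$, whose 2-cell is invertible if
$\bar h$ and $\bar k$ are. The only possible factorization of a 2-cell $(\rho,\sigma)$ of
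cones is $\pair\rho\sigma$.

Each of (A1)--(A5) for these candidates is an equation between cells into $P$. Composing
it with $p$ gives the same axiom for $A$ (whiskered by some $T^np$), for $h$ or for
$\rho$, and similarly with $q$. Hence it holds.
\end{proof}

\section{Pseudo-categories as diagrams}\label{sec:diag}

In this section $\K$ is any 2-category. We show that its pseudo-categories form a full
sub-2-category of a 2-category of diagrams.

\subsection{Diagrams}

\begin{definition}
A \emph{shape} $\sS$ is a directed graph with a set of \emph{marked} edges and a set of
\emph{faces} $\kappa\colon u\To v$, where $u$ and $v$ are parallel, possibly empty, paths.
The 2-category $[\sS,\K]_\opl$ is defined as follows.

An object, or \emph{diagram}, $X$ has an object $X_x$ for each vertex $x$, a 1-cell
$X_u\colon X_x\to X_y$ for each edge $u\colon x\to y$, and a 2-cell
$X_\kappa\colon X_u\To X_v$ for each face. Here $X$ is extended to paths by composition.
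There are no axioms.

A morphism $F\colon X\to Y$ has a 1-cell $F_x\colon X_x\to Y_x$ for each vertex and a
2-cell $F_u\colon F_yX_u\To Y_uF_x$ for each edge $u\colon x\to y$, which is an identity
if $u$ is marked. We extend $F$ to paths, using identities for empty paths and
\begin{equation}\label{eq:path}
F_{vu}=Y_vF_u\cdot F_vX_u.
\end{equation}
For each face $\kappa\colon u\To v$ between paths from $x$ to $y$ we require
\begin{equation}
Y_\kappa F_x\cdot F_u=F_v\cdot F_yX_\kappa.\tag{D1}
\end{equation}
Morphisms compose by $(GF)_x=G_xF_x$ and $(GF)_u=G_uF_x\cdot G_yF_u$.

A 2-cell $\gamma\colon F\To G$ is a family $\gamma_x\colon F_x\To G_x$ such that
\begin{equation}
Y_u\gamma_x\cdot F_u=G_u\cdot\gamma_yX_u\tag{D2}
\end{equation}
for each edge $u\colon x\to y$, and hence by (\ref{eq:path}) for each path. Such families
compose vertexwise.

The sub-2-category $[\sS,\K]_\ps$ has as morphisms those $F$ with every $F_u$ invertible.
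\end{definition}

Apart from the marking, a shape is a computad \cite{Street}, and we have just described
the usual 2-category of 2-functors, oplax transformations and modifications \cite{Gray}
on the 2-category that it freely generates.

\subsection{Internal pseudo-categories}

We recall the definitions of \cite{MF} in the normal case, giving a name to each induced
map that occurs in them.

\begin{definition}\label{def:pscat}
A \emph{pseudo-category} $C$ in $\K$ has objects $C_0,\dots,C_3$, 1-cells
\begin{gather*}
s,t\colon C_1\to C_0,\qquad i\colon C_0\to C_1,\qquad
p_1,p_2\colon C_2\to C_1,\qquad q_1,q_2\colon C_3\to C_2,\\
m\colon C_2\to C_1,\qquad i_1,i_2\colon C_1\to C_2,\qquad m_1,m_2\colon C_3\to C_2,
\end{gather*}
and a 2-cell $\Phi\colon mm_2\To mm_1$, subject to the following conditions.
\begin{itemize}
\item[(P1)] $si=1$, \ $ti=1$, \ $tp_1=sp_2$, \ $p_2q_1=p_1q_2$.
\item[(P2)] $sm=sp_1$, \ $tm=tp_2$.
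\item[(P3)] $i_1=\pair{is}1$, \ $i_2=\pair1{it}$, \ $m_1=\pair{mq_1}{p_2q_2}$, \
$m_2=\pair{p_1q_1}{mq_2}$. Here $e=\pair uv$ abbreviates the two equations $p_1e=u$ and
$p_2e=v$.
\item[(P4)] $mi_1=1$, \ $mi_2=1$.
\item[(P5)] The last two equations of (P1) are pullback squares, and the pullback $C_4$
of $q_2$ and $q_1$ exists.
\item[(P6)] $\Phi$ is invertible, $s\Phi$ and $t\Phi$ are identities, and $\Phi$ satisfies
the triangle and pentagon axioms.
\end{itemize}
\end{definition}

Thus $C_n$ is the object of composable $n$-tuples and $m$ is composition. We only need to
know that the triangle and the pentagon are equations between 2-cells built from the data
by composition, projections and pairing. In particular, a 2-functor that preserves the
pullbacks in (P5) sends $C$ to a pseudo-category.

\begin{definition}
An \emph{oplax functor} $F\colon C\to D$ has 1-cells $F_0,F_1$ commuting with $s,t,i$,
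which induce $F_2,F_3$ on the pullbacks, and a 2-cell $\varphi\colon F_1m\To mF_2$ such
that
\begin{gather}
s\varphi=1,\qquad t\varphi=1,\qquad\varphi i_1=1,\qquad\varphi i_2=1,\tag{F1}\\
\Phi F_3\cdot m\pair1{\varphi q_2}\cdot\varphi m_2
=m\pair{\varphi q_1}1\cdot\varphi m_1\cdot F_1\Phi.\tag{F2}
\end{gather}
The composite $GF$ has the 2-cell $\varphi^GF_2\cdot G_1\varphi^F$. An \emph{internal
transformation} $F\To G$ consists of 2-cells $\gamma_0\colon F_0\To G_0$ and
$\gamma_1\colon F_1\To G_1$ commuting with $s,t,i$, such that the induced $\gamma_2$
satisfies $m\gamma_2\cdot\varphi^F=\varphi^G\cdot\gamma_1m$. This defines
$\PsCat_\opl(\K)$. Requiring $\varphi$ to be invertible defines $\PsCat_\ps(\K)$.
\end{definition}

Let $\sP$ be the shape with vertices $0,1,2,3$, the twelve edges named in
Definition \ref{def:pscat}, one face for each equation in (P1)--(P4), and one face for
$\Phi$. Mark $s,t,i$ and the four projections $p_j,q_j$. A pseudo-category is then a
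diagram of shape $\sP$ that sends all faces other than $\Phi$ to identities and satisfies
(P5) and (P6).

\begin{lemma}\label{lem:full}
For $w\in\{\opl,\ps\}$, the 2-category $\PsCat_w(\K)$ is the full sub-2-category of
$[\sP,\K]_w$ on the pseudo-categories.
\end{lemma}

\begin{proof}
Consider the data of a morphism of diagrams $F$ between pseudo-categories. Having
identities at the marked edges says that $F_0,F_1$ commute with $s,t,i$ and that
$F_2,F_3$ are the induced maps. Put $\varphi=F_m$. At a face $u\To v$ that is sent to
identities, (D1) reads $F_u=F_v$. Expanding by (\ref{eq:path}) gives, in order, the
following conditions.
\begin{center}
\begin{tabular}{ll}
\toprule
Faces & Content of (D1)\\
\midrule
(P1) & none\\
(P2) & $s\varphi=1$, \ $t\varphi=1$\\
(P3) & $F_{i_1}=1$, \ $F_{i_2}=1$, \ $F_{m_1}=\pair{\varphi q_1}1$, \
       $F_{m_2}=\pair1{\varphi q_2}$\\
(P4) & $\varphi i_1=1$, \ $\varphi i_2=1$\\
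$\Phi$ & $\Phi F_3\cdot mF_{m_2}\cdot\varphi m_2=mF_{m_1}\cdot\varphi m_1\cdot F_1\Phi$\\
\bottomrule
\end{tabular}
\end{center}
Row (P3) defines the four remaining 2-cells of $F$, its pairs being compatible by row
(P2). These 2-cells are invertible if $\varphi$ is. The other rows are (F1) and (F2).

For a family $\gamma$, condition (D2) at the projections says that $\gamma_2,\gamma_3$ are
induced by $\gamma_0,\gamma_1$. At $s,t,i,m$ it is the definition of an internal
transformation. At an edge $e\in\{i_1,i_2,m_1,m_2\}$ it is then automatic. Indeed,
whiskering it with $p_j$ gives (D2) for the path $p_je$, which by (P3) is (D2) for a path
in the edges already treated. Finally, the formulas for composition agree.
\end{proof}

\section{Monadicity for internal pseudo-categories}\label{sec:mon}

In this section we compare the two sides for diagrams of any shape, and then restrict to
pseudo-categories. Until Theorem \ref{thm:main}, the 2-monad $T$ is arbitrary.

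\begin{construction}
Applying $T$ to every component gives a 2-functor $T_\opl$ on $[\sS,\K]_\opl$. Let
$\eta_X$ and $\mu_X$ have components $\eta_{X_x}$ and $\mu_{X_x}$ at vertices, and
identities at edges. By 2-naturality of $\eta$ and $\mu$, they satisfy (D1) and are
2-natural in $X$. The monad laws hold componentwise. So $T_\opl$ is a 2-monad, and it
restricts to a 2-monad $T_\ps$ on $[\sS,\K]_\ps$.
\end{construction}

For diagrams of algebras, a superscript $\st$ denotes the full sub-2-category of those
that send marked edges to strict morphisms.

\begin{proposition}\label{prop:swap}
For every shape $\sS$ there are isomorphisms of 2-categories
\[
\Alg{T_\opl}\lax\cong[\sS,\Alg T\lax]^\st_\opl,\qquad
\Alg{T_\ps}\ps\cong[\sS,\Alg T\ps]^\st_\ps,
\]
which leave the underlying diagrams in $\K$ unchanged.
\end{proposition}

\begin{proof}
We begin with the first isomorphism. Equations between 2-cells are tested vertexwise in
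$[\sS,\K]_\opl$, and after applying $U$ in $\Alg T\lax$.

\emph{Objects.} Fix a diagram $X$ in $\K$. On either side, an object over $X$ consists of
cells
\[
Q_x\colon TX_x\to X_x,\qquad
\alpha_x\colon Q_x\,TQ_x\To Q_x\mu_{X_x},\qquad
Q_u\colon Q_y\,TX_u\To X_uQ_x,
\]
where each $(X_x,Q_x,\alpha_x)$ is an algebra and $Q_u$ is an identity for marked $u$.
The cell $Q_u$ attached to a path is the same on both sides, because (\ref{eq:path}) for
$Q$ is the formula for composing lax morphisms. The remaining conditions, for edges
$u\colon x\to y$ and for faces $\kappa\colon u\To v$, are
\begin{align}
Q_u\eta_{X_x}&=1,\label{e1}\\
X_u\alpha_x\cdot Q_u\,TQ_x\cdot Q_y\,TQ_u&=Q_u\mu_{X_x}\cdot\alpha_y\,T^2X_u,\label{e2}\\
X_\kappa Q_x\cdot Q_u&=Q_v\cdot Q_y\,TX_\kappa.\label{e3}
\end{align}
For an algebra in diagrams, these are the equation $Q\eta_X=1$ at $u$, axiom (D2) for
$\alpha$, and axiom (D1) for $Q$. For a diagram of algebras, they are (A3) and (A4) for
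$(X_u,Q_u)$, and (A5) for $X_\kappa$.

\emph{Morphisms.} On either side, a morphism $(X,Q,\alpha)\to(Y,R,\beta)$ consists of a
morphism $F\colon X\to Y$ of diagrams in $\K$ and 2-cells
$\xi_x\colon R_x\,TF_x\To F_xQ_x$ making each $F_x$ a lax morphism, such that for each
edge $u\colon x\to y$
\begin{equation}\label{e4}
F_uQ_x\cdot F_yQ_u\cdot\xi_y\,TX_u=Y_u\xi_x\cdot R_u\,TF_x\cdot R_y\,TF_u.
\end{equation}
For algebras in diagrams, this is (D2) for $\xi\colon R\,T_\opl F\To FQ$. For diagrams of
algebras, it is (A5) for
\[
F_u\colon(F_y,\xi_y)(X_u,Q_u)\To(Y_u,R_u)(F_x,\xi_x).
\]
The condition at marked edges is the same on both sides, as $U$ reflects identity
2-cells.

\emph{2-cells.} On either side these are the families $\gamma_x$ satisfying (D2) at every
edge and (A5) at every vertex.

On both sides, identities and composites are those of the underlying cells in
$[\sS,\K]_\opl$, together with those of lax morphisms at each vertex. This proves the
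first isomorphism. The second is its restriction to the objects with every $Q_u$
invertible and the morphisms with every $F_u$ and $\xi_x$ invertible.
\end{proof}

We now come to pseudo-categories of algebras with strict $s,t,i$. As in
\cite[Definition 3.9 and Lemma 4.1]{DOFS}, their objects of composable arrows are formed
in $\K$: they are the lifted pullbacks of Lemma \ref{lem:pb}. In particular their
projections are strict.

\begin{theorem}\label{thm:main}
If $T$ preserves pullbacks, then $T_\opl$ and $T_\ps$ restrict to 2-monads
$\overline T_\opl$ on $\PsCat_\opl(\K)$ and $\overline T_\ps$ on $\PsCat_\ps(\K)$, and
\[
\Alg{\overline T_\opl}{\lax}\cong\PsCat^\st_\opl(\Alg T\lax),\qquad
\Alg{\overline T_\ps}{\ps}\cong\PsCat^\st_\ps(\Alg T\ps).
\]
\end{theorem}

\begin{proof}
Let $(w,\A)$ be either $(\opl,\Alg T\lax)$ or $(\ps,\Alg T\ps)$, and take $\sS=\sP$.
Since $T$ preserves pullbacks, it sends pseudo-categories to pseudo-categories. These
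span a full sub-2-category by Lemma \ref{lem:full}, so $T_w$ restricts to a 2-monad
$\overline T_w$. Proposition \ref{prop:swap} identifies its 2-category of algebras with
the full sub-2-category of $[\sP,\A]^\st_w$ on those $X$ for which $UX$ is a
pseudo-category. By Lemma \ref{lem:full} applied to $\A$, the 2-category
$\PsCat^\st_w(\A)$ is also a full sub-2-category of $[\sP,\A]^\st_w$. It remains to see
that the two have the same objects.

If $X$ lies in $\PsCat^\st_w(\A)$, then $U$ preserves its pullbacks, so $UX$ is a
pseudo-category. Conversely, suppose that $UX$ is a pseudo-category. Then $X$ satisfies
(P1)--(P4), because $U$ reflects identity 2-cells. The edges occurring in (P5) are marked
and hence strict, so $X$ satisfies (P5), with lifted pullbacks, by Lemma \ref{lem:pb}. As
$U$ preserves these pullbacks, (P6) for $X$ follows from (P6) for $UX$ by
Remark \ref{rem:U}.
\end{proof}

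\begin{remark}
We have counted $C_2$ and $C_3$ among the data of $C$. This matches the choice in
\cite{DOFS} of $TC_2$ and $TC_3$ as the pullbacks for $\overline T_wC$. One may instead
identify pseudo-categories that differ only in the choice of pullbacks, that is, those
related by an internal functor with $F_0,F_1,\varphi$ all identities. Such comparisons are
unique, invertible and preserved by $T$. Algebra structures transport along them, and the
resulting strict isomorphisms of $\overline T_w$-algebras correspond to the comparisons in
$\PsCat^\st_w(\A)$. So the isomorphisms of the theorem also hold after this
identification.
\end{remark}

\begin{remark}
Preservation of pullbacks served only to restrict $T_w$. For an arbitrary 2-monad, the
same proof identifies $\PsCat^\st_w(\A)$ with the 2-category of $T_w$-algebras whose
underlying diagram is a pseudo-category.
\end{remark}

\section{Double factorization systems}\label{sec:dofs}

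In this section we recover the application \cite[Theorem 4.7]{DOFS}. Let $T=(-)^\to$ on
$\Cat$, whose unit sends an object to its identity and whose multiplication sends a
commutative square to its diagonal. By \cite{KT}, algebra structures on a category
correspond to orthogonal factorization systems $(\cL,\cR)$ with chosen factorizations
$f=r_f\ell_f$, identities being factored trivially. For $f\colon A\to B$, the structure
functor $Q$ sends the canonical morphisms $1_A\to f\to1_B$ to $\ell_f$ and $r_f$.

The morphisms are described in \cite[Proposition 2.11]{DOFS}. We include a proof for
completeness.

\begin{lemma}\label{lem:ofs}
A functor $F$ between such algebras has a lax morphism structure if and only if it
preserves $\cR$, and the structure is then unique. It is pseudo exactly when $F$ also
preserves $\cL$, and strict exactly when $F$ preserves the chosen factorizations. Every
natural transformation between lax morphisms satisfies \textup{(A5)}.
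\end{lemma}

\begin{proof}
Naturality along $1_A\to f\to1_B$ and (A3) force
\begin{equation}\label{eq:fill}
\bar F_f\circ\ell_{Ff}=F\ell_f,\qquad Fr_f\circ\bar F_f=r_{Ff}.
\end{equation}
If $f\in\cR$, then $\ell_f$ is invertible and (\ref{eq:fill}) makes $Ff$ a retract of
$r_{Ff}$, so $Ff\in\cR$. Conversely, if $F$ preserves $\cR$, then (\ref{eq:fill}) has a
unique solution by orthogonality, and this solution satisfies (A3).

Each remaining equation compares two diagonals of one lifting problem, so it holds by
uniqueness. For naturality at $(u,v)\colon f\to g$, we lift $\ell_{Ff}$ against $Fr_g$.
For (A5) for $\rho\colon F\To G$, we lift $\ell_{Ff}$ against $Gr_f$. For (A4) at the
square $(u,v)$, we lift $\ell_{Q(Fu,Fv)}\ell_{Ff}$ against $Fr_{gu}$. In this last case
both sides are identities at constant squares, so they solve the same problem by
naturality along the maps from and to the constant squares on the first and last vertex.

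Finally, (\ref{eq:fill}) shows that $\bar F_f$ is invertible exactly when
$F\ell_f\in\cL$, and is an identity exactly when $F$ preserves the chosen factorization
of $f$.
\end{proof}

A \emph{lax double orthogonal factorization system} \cite{DOFS} on a pseudo double
category $C$ consists of such factorization systems on $C_0$ and $C_1$ for which $s,t,i$
preserve the chosen factorizations and $m$ preserves the right class. One drops the word
``lax'' if $m$ preserves both classes.

\begin{corollary}
On pseudo double categories with normal oplax (respectively, normal pseudo) double
functors, the normal pseudo-algebras for the lifting of $(-)^\to$ are the lax double
orthogonal factorization systems (respectively, the double orthogonal factorization
systems).
\end{corollary}

\begin{proof}
The 2-functor $(-)^\to$ is a right 2-adjoint, so Theorem \ref{thm:main} applies. By
Lemma \ref{lem:ofs}, the objects on the right-hand sides of its two isomorphisms are
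these two kinds of system.
\end{proof}

\end{document}
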